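# Homogeneous steady and rotating SQG flows are classified by their invariant rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge3$ we classify the $n$-fold symmetric, stationary or uniformly rotating solutions $\theta=rf(x)$ of the inviscid SQG equation with bounded mean-zero profile $f$. Up to a scalar factor, there is exactly one for each nonempty $n$-fold symmetric configuration of invariant rays with a finite even number of rays per period, and there are no others. In particular, the odd stationary profiles correspond bijectively to the finite subsets of $(0,\pi/n)$. The solution of Pascual-Caballo corresponds to the empty set. Every such profile is $C^{1/2}$ and no better. The method also applies to the generalized SQG and De Gregorio equations.

## 1. Introduction

Let $(r,x)$ be polar coordinates, with $x\in\mathbb T=\mathbb R/2\pi\mathbb Z$. Consider the SQG equation
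$$\partial_t\theta+\nabla^\perp u\cdot\nabla\theta=0,\qquad u=-(-\Delta)^{-1/2}\theta .$$
For $\theta=rf(x,t)$ with $\hat f_k=0$ for $|k|\le2$, one has $u=r^2\mathcal Sf$, and the equation becomes (see [EJ, CCZ])
$$\partial_tf+2(\mathcal Sf)f'-(\mathcal Sf)'f=0,\qquad (\widehat{\mathcal Sf})_k=-\frac{k^2-1}{|k|(k^2-4)}\hat f_k. \tag{1.1}$$

A *relative equilibrium* is a pair $(f,\Omega)$, with $0\ne f\in L^2(\mathbb T)$ and $\hat f_k=0$ for $|k|\le 2$, such that $f(x-\Omega t)$ solves (1.1) weakly. This means that
$$(f\psi)'=\tfrac32 f\psi'\quad\text{in }\mathcal D'(\mathbb T),\qquad \psi:=\tfrac\Omega2-\mathcal Sf. \tag{1.2}$$
It is *stationary* if $\Omega=0$; this is the notion of solution used in [P]. Equation (1.2) is the weak form of steady SQG in the rotating frame, since for $\varphi\in C_c^\infty(\mathbb R^2)$,
$$\int_{\mathbb R^2} rf\,\nabla^\perp(r^2\psi)\cdot\nabla\varphi=\iint r^2\,(2f\psi\,\partial_x\varphi+3f\psi'\varphi)\,dx\,dr .$$
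The set $Z=\{\psi=0\}$ consists of the directions of the rays that are invariant in that frame. We call the components of $\mathbb T\setminus Z$ *nodal arcs*.

### Previous results

- Pascual-Caballo [P, Theorem 1.1] constructed, for each $n\ge3$, an odd $2\pi/n$-periodic stationary profile in $C^{1/2}$. He proved that it is unique up to a factor among odd $2\pi/n$-periodic stationary $L^2$ profiles with $Z\cap(0,\pi/n)=\emptyset$.
- Abe, Gómez-Serrano and Jeong [AGJ] independently constructed odd homogeneous steady states of generalized SQG for a wide range of degrees, including this one. Their solutions satisfy one global relation $f=c|\psi|^{p-1}\psi$.
- For the generalized De Gregorio equation with any parameter $a>0$, Hou, Qin and Song [HQS] constructed an odd steady state with exactly two zeros and found its sharp regularity. This extends existence results of [OSW, P].

These works do not describe the full set of solutions. Classifications are known for the 2D Euler equation [LS, EMS], where the profile equation is an ODE. For SQG the profile equation is nonlocal, so solutions cannot be built or compared sector by sector.

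### New results

**Theorem 1.**

**(a) Structure.** For any relative equilibrium, $f$ is bounded if and only if $Z$ is finite. In that case $Z\ne\emptyset$, $\psi\in C^1$, all zeros of $\psi$ are simple, and on each nodal arc $I$,
$$f=c_I\,|\psi|^{1/2}\operatorname{sgn}\psi\qquad\text{with } c_I>0 .$$
Every bounded profile lies in $C^{1/2}$. No relative equilibrium has its profile in $H^1$, or in $C^\gamma$ with $\gamma>1/2$.

**(b) Uniqueness.** Two relative equilibria with the same finite set $Z$ are proportional. No symmetry is assumed.

**(c) Classification.** Let $n\ge3$. The map $(f,\Omega)\mapsto Z$ is a bijection from the bounded $2\pi/n$-periodic relative equilibria, modulo nonzero scalars, onto the nonempty finite $2\pi/n$-periodic sets with an even number of points per period.

**(d) Odd stationary solutions.** Let $n\geq 3$. The map $f\mapsto Z\cap(0,\pi/n)$ is a bijection from the nonzero, bounded, odd, $2\pi/n$-periodic stationary profiles, modulo nonzero scalars, onto the collection of **all** finite subsets of $(0,\pi/n)$.

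**(e) Other solutions.** For each $n\ge3$, the family in (c) contains stationary profiles that are neither odd nor even about any axis. It also contains solutions with $\Omega\neq0$.

The existence and uniqueness theorem of [P] is the case of the empty set in (d). Its $L^2$ uniqueness class is covered by (a), and (b) removes the symmetry assumptions on the competitor.

We deduce Theorem 1 from a general statement. Call a Fourier multiplier $L$ with real even symbol $\ell$ *admissible* if $\ell(0)=0$ and

- **(L1)** $\ell(k)/k$ is positive and nondecreasing for $k\ge1$;
- **(L2)** $\ell(k)=k^\sigma+O(k^{\sigma-2})$ as $k\to\infty$, for some $\sigma\in[1,2)$.

Given $p>0$, a *solution* is a nonconstant real $\psi\in H^\sigma(\mathbb T)$ such that
$$(f\psi)'=(1+p)f\psi'\quad\text{in }\mathcal D'(\mathbb T),\qquad f=L\psi. \tag{1.3}$$

**Theorem 2.** Let $L$ be admissible and $p>0$.

**(a)** For any solution, $f$ is bounded if and only if $Z=\{\psi=0\}$ is finite. In that case $f$ and $\psi'$ are Hölder continuous, $Z\neq\emptyset$, and all zeros of $\psi$ are simple. Moreover $f=c_I|\psi|^p\operatorname{sgn}\psi$ with $c_I>0$ on each nodal arc $I$.

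**(b)** If $p\le1$, two solutions with the same finite zero set are proportional.

**(c)** Every nonempty finite subset of $\mathbb T$ of even cardinality is the zero set of a solution.

Section 6 gives the consequences for the generalized SQG and De Gregorio equations.

Three questions are left open. We do not decide whether unbounded $L^2$ profiles exist. We do not determine which sets $Z$ without rotational symmetry occur for (1.1). Outside the symmetric cases used in (d) and (e), we do not characterize the sets $Z$ for which $\Omega=0$.

The main tool is a minimum principle for the primitive of $(Lw)w'$, valid for functions $w$ that need not solve any equation. It rests on the classical identities of Cotlar and Bedrosian for the Hilbert transform. For $L=|\partial_x|$ it is related in spirit to the Modica-type estimate of Cabré and Solà-Morales [CS]. The integration of (1.3) on a single nodal arc is as in [OSW, P].

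## 2. A minimum principle

Let $H$ be the Hilbert transform, with symbol $-i\operatorname{sgn}k$, and let $\Lambda=H\partial_x$. If $v$ is integrable and is $C^{1,\gamma}$ near $x$, then
$$\Lambda v(x)=\text{p.v.}\!\int_{\mathbb T}J(x-y)\,(v(x)-v(y))\,dy,\qquad J(x)=\frac1{4\pi\sin^2(x/2)}\ge\frac1{4\pi}.$$

For $v,w\in H^\sigma$, Parseval's identity gives
$$\int (Lv)\,w'=-\int (Lw)\,v'. \tag{2.1}$$
In particular $(Lw)w'$ has periodic primitives. Also, $\int wLw$ is comparable to $\|w\|_{\dot H^{\sigma/2}}^2$.

If $\psi\in H^\sigma$ and $f=L\psi$, then $\psi\in C^{1/2}$, and (L2) gives
$$\Lambda^\sigma\psi=f+\rho,\qquad \rho\in H^2\subset C^{1,1/2}. \tag{2.2}$$
The standard Schauder estimates for $\Lambda^\sigma$ therefore imply the following.

**(R)** Let $j\in\{0,1\}$ and $0<\gamma\le\frac12$. If $f\in C^{j,\gamma}_{\rm loc}$ on an open set, then $\psi\in C^{j+1,\gamma}_{\rm loc}$ there. If $\sigma>1$ and $f\in L^\infty(\mathbb T)$, then $\psi'$ is Hölder continuous on $\mathbb T$.

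**Lemma 3.** Let $w\in H^\sigma$ and $g=Lw$. In the sense of distributions,
$$H(gw')-w'Hg\ \ge\ \tfrac12\ell(1)(\Lambda w)^2 . \tag{2.3}$$
If $\sigma=1$, then also
$$2H(gw')\ge g^2-(w')^2. \tag{2.4}$$

*Proof.* If $w_j\to w$ in $H^\sigma$, all the products above converge in $L^1$. So we may assume that $w$ is a trigonometric polynomial.

Put $\phi=w'$, and let $\phi_l$ be its projection onto the frequencies $|k|\ge l$. Set $\mu_1=\ell(1)$ and $\mu_l=\frac{\ell(l)}l-\frac{\ell(l-1)}{l-1}$ for $l\geq2$. Then $\mu_l\ge0$ by (L1), and
$$g=\sum_{l\ge1}\mu_lH\phi_l,\qquad Hg=-\sum_{l\ge1}\mu_l\phi_l .$$

The function $(\phi_l+iH\phi_l)^2$ has only positive frequencies. This gives Cotlar's identity
$$2H(\phi_lH\phi_l)=(H\phi_l)^2-\phi_l^2.$$
Since $\operatorname{sgn}(j+k)=\operatorname{sgn}k$ when $|j|<|k|$, we also have Bedrosian's identity
$$H\big((\phi-\phi_l)H\phi_l\big)=-(\phi-\phi_l)\phi_l.$$
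Combining the two,
$$2H(g\phi)=\sum_l\mu_l\big[(H\phi_l)^2+\phi_l^2-2\phi\phi_l\big]. \tag{2.5}$$
Hence $H(g\phi)-\phi Hg=\frac12\sum_l\mu_l[(H\phi_l)^2+\phi_l^2]$. The term $l=1$ yields (2.3).

If $\sigma=1$, then $\sum_l\mu_l=1$. Now (2.4) follows from (2.5), the bound $\phi_l^2-2\phi\phi_l\ge-\phi^2$, and Jensen's inequality. ∎

**Lemma 4 (minimum principle).** Let $w\in H^\sigma$ and $g=Lw$, and let $Q$ be a primitive of $gw'$. Suppose that $Q$ is nonconstant and attains its global minimum at $x_0$. If $g$ is bounded and $w'$ is Hölder continuous near $x_0$, then $w'(x_0)\ne0$.

*Proof.* Near $x_0$, the left side of (2.3) is the function
$$\mathcal C(x)=\frac1{2\pi}\int_{\mathbb T}\cot\frac{x-y}2\,\big(w'(y)-w'(x)\big)\,g(y)\,dy.$$
The integrand is $O(|x-y|^{\gamma-1})$ near the diagonal for some $\gamma>0$, so $\mathcal C$ is continuous near $x_0$. Thus $\mathcal C(x_0)\ge0$.

Suppose that $w'(x_0)=0$. Then $Q(y)-Q(x_0)=O(|y-x_0|^{1+\gamma})$, and integration by parts gives
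$$\mathcal C(x_0)=\frac1{2\pi}\int\cot\frac{x_0-y}2\,Q'(y)\,dy=-\int J(x_0-y)\,\big(Q(y)-Q(x_0)\big)\,dy<0.$$
This is a contradiction. ∎

## 3. Structure: proof of Theorem 2(a)

Let $\psi$ be a solution. By (1.3), the function $f\psi/(1+p)$ has an absolutely continuous representative $Q$ with $Q'=f\psi'$. Moreover $\int Q>0$, because $\psi$ is nonconstant.

**Step 1: integration on nodal arcs.** On each component $I$ of $\{\psi\neq0\}$, the function $Q|\psi|^{-1-p}$ has zero derivative. Therefore
$$f=c_I|\psi|^p\operatorname{sgn}\psi\quad\text{on }I$$
for some $c_I\in\mathbb R$. By (R), $\psi\in C^{1,1/2}_{\rm loc}(I)$. Since $f\neq0$ and $\int f=0$, the set $Z$ is nonempty.

We claim that $Q=0$ on $Z$. If $z\in Z$, then $|\psi(x)|\le C|x-z|^{1/2}$. So $Q(z)\ne0$ would force $|f(x)|\ge c|x-z|^{-1/2}$ almost everywhere near $z$, contradicting $f\in L^2$. In particular, $Q$ is nonconstant.

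**Step 2: every $c_I$ is positive.** Otherwise $Q\le0$ somewhere off $Z$. Since $Q=0$ on $Z$, the global minimum of $Q$ is then attained at a point $x_0$ of some nodal arc $I$.

If $c_I\ne0$, then $f(x_0)\ne0$, so $Q'(x_0)=0$ gives $\psi'(x_0)=0$. If $c_I=0$, every point of $I$ is a minimum point, and by Rolle's theorem we can choose $x_0$ with $\psi'(x_0)=0$. Both cases contradict Lemma 4.

Thus $Q\ge0$, and every point of $Z$ is a global minimum point of $Q$.

**Step 3: finite zero sets.** If $Z$ is finite, Step 1 shows that $f$ is Hölder continuous on $\mathbb T$. By (R), so is $\psi'$. Lemma 4 then shows that every zero of $\psi$ is simple.

**Step 4: if $f$ is bounded, then $Z$ is finite.** For $\sigma>1$, (R) and Lemma 4 show that all zeros are simple, hence finite in number.

Let $\sigma=1$ and suppose that $Z$ is infinite. After a translation and possibly a reflection, $0\in Z$ and there are $z_j\in Z$ with $z_j\downarrow0$.

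Regard all functions as periodic on $\mathbb R$, and let $\mathcal P$ denote Poisson extension to the upper half-plane. Put
$$\Psi=\mathcal P\psi,\qquad U=\mathcal PQ,\qquad M=\|\Lambda\psi\|_\infty.$$
The number $M$ is finite by (2.2). The harmonic function $\Psi_y=-\mathcal P\Lambda\psi$ is bounded by $M$, so
$$|\Psi(x,y)-\psi(x)|\le My,\qquad |\Psi_{xx}|=|\Psi_{yy}|\le CM/y. \tag{3.1}$$

Fix $\delta\in(0,1)$ and let $y_j=\delta z_j$. Since $\psi(0)=\psi(z_j)=0$, the mean value theorem gives $x_j\in(0,z_j)$ with
$$|\Psi_x(x_j,y_j)|\le2\delta M .$$
By (3.1), $|\Psi_x(\cdot,y_j)|\le C_\delta$ on $[-2z_j,2z_j]$, and hence $|\psi|\le C_\delta z_j$ there. As $f$ is bounded,
$$0\le Q\le C_\delta z_j\quad\text{on }[-2z_j,2z_j]. \tag{3.2}$$

The function
$$\Phi=\psi'+i(\Lambda\psi-\rho(0))=\psi'+i(f+\rho-\rho(0))$$
lies in $L^2$ and has no negative frequencies. Hence $\mathcal P(\Phi^2)=(\mathcal P\Phi)^2$, whose real part is at most $\Psi_x^2$. Also
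$$(\psi')^2-f^2\le\operatorname{Re}\Phi^2+C|\rho-\rho(0)|.$$
Using (2.4), we obtain
$$2U_y=-2\mathcal P\Lambda Q\le\mathcal P\big[(\psi')^2-f^2\big]\le\Psi_x^2+C\,\mathcal P|\rho-\rho(0)| .$$
Since $\rho$ is continuous, it follows that
$$\limsup_{j\to\infty}U_y(x_j,y_j)\le2\delta^2M^2. \tag{3.3}$$

On the other hand,
$$U_y(x_j,y_j)=\int_{\mathbb R}K_j(\xi)Q(\xi)\,d\xi,\qquad K_j(\xi)=\frac1\pi\,\frac{(\xi-x_j)^2-y_j^2}{\big((\xi-x_j)^2+y_j^2\big)^2}.$$
These kernels satisfy $|K_j(\xi)|\le C_\delta/(\xi^2+z_j^2)$. They are nonnegative for $|\xi|\ge2z_j$, and they converge to $1/(\pi\xi^2)$ for $\xi\ne0$.

By (3.2), the interval $|\xi|\le2z_j$ contributes a bounded amount to the integral. So (3.3) and Fatou's lemma give $\int_{\mathbb R}Q\,\xi^{-2}\,d\xi<\infty$. Dominated convergence now applies to the whole integral, and (3.3) becomes
$$\frac1\pi\int_{\mathbb R}\frac{Q(\xi)}{\xi^2}\,d\xi\le2\delta^2M^2 .$$
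Letting $\delta\to0$ gives $Q\equiv0$, a contradiction. ∎

## 4. Uniqueness: proof of Theorem 2(b)

Let $\psi_1,\psi_2$ be solutions with the same finite zero set $Z$, and let $f_i=L\psi_i$. Suppose that they are not proportional.

All zeros are simple. After changing the sign of $\psi_2$ if necessary, the ratio $q=\psi_1/\psi_2$ extends to a positive continuous function on $\mathbb T$, with $q=\psi_1'/\psi_2'$ on $Z$.

By (2.1), the function $f_1\psi_2'+f_2\psi_1'$ has a periodic primitive $B$. Define the continuous function
$$R=f_1\psi_2+f_2\psi_1-(1+p)B .$$
For $t>0$, set
$$w_t=\psi_1-t\psi_2,\qquad g_t=Lw_t,\qquad Q_t=\frac{g_tw_t+tR}{1+p}. \tag{4.1}$$
Expanding gives $Q_t=\frac{f_1\psi_1+t^2f_2\psi_2}{1+p}-tB$. By (1.3), $Q_t\in C^1$ and $Q_t'=g_tw_t'$.

The function $w_t$ vanishes on $Z$ but not identically, so it is nonconstant. Then $Q_t$ is nonconstant too. Otherwise (2.3) would give $-w_t'Hg_t\ge\frac12\ell(1)(\Lambda w_t)^2$ pointwise. This fails at a global maximum of $w_t$, where $w_t'=0$ and $\Lambda w_t>0$.

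Lemma 4, together with $Q_t'=g_tw_t'$, now gives
$$w_t'\neq0\quad\text{and}\quad g_t=0\qquad\text{at every global minimum point of }Q_t. \tag{4.2}$$
Evaluating (4.1) at such a point shows that
$$(1+p)\min Q_t\ge t\min R\qquad\text{for every }t>0. \tag{4.3}$$

Let $x_*$ be any global minimum point of $R$, and choose $t=q(x_*)$. Then $w_t(x_*)=0$, so $(1+p)Q_t(x_*)=t\min R$. By (4.3), $x_*$ is a global minimum point of $Q_t$. Therefore
$$w_t'(x_*)\ne0,\qquad g_t(x_*)=0 .$$
If $x_*\in Z$, our choice of $t$ gives $w_t'(x_*)=0$. Thus *no global minimum point of $R$ lies in $Z$*. So $x_*$ lies in a nodal arc $I$. Since $w_t=\psi_2(q-t)$, we have $q'(x_*)\ne0$.

On $I$, put $V_i=f_i/\psi_i=c_{i,I}|\psi_i|^{p-1}>0$. Then $f_i'=pV_i\psi_i'$, and
$$\begin{aligned}R'&=f_1'\psi_2+f_2'\psi_1-p(f_1\psi_2'+f_2\psi_1')\\&=p(V_1-V_2)(\psi_1'\psi_2-\psi_1\psi_2')=p(V_1-V_2)\,\psi_2^2\,q'.\end{aligned}$$
The ratio $V_1/V_2$ is a constant multiple of $q^{p-1}$. It equals $1$ at $x_*$, because $g_t(x_*)=w_t(x_*)=0$. Hence
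$$R'=p\,V_2\,\psi_2^2\,\big[(q/t)^{p-1}-1\big]\,q'\quad\text{on }I .$$

If $p<1$, then $R'$ has the sign of $(t-q)q'$. This is positive just to the left of $x_*$ and negative just to the right. So $x_*$ is a strict local maximum of $R$, a contradiction.

If $p=1$, then $R$ is constant on $I$. An endpoint of $I$ is then a global minimum point of $R$ lying in $Z$, again a contradiction. ∎

## 5. Existence: proof of Theorem 2(c)

For $\varepsilon\in[0,1]$ put
$$h(\xi)=(|\xi|+\varepsilon)^p,\qquad G(\xi)=\int_0^\xi h.$$
The function $G$ is odd and strictly increasing, and it is convex on $[0,\infty)$. For $0\le\tau\le\xi$ with $\xi>0$ we have $\tau+\varepsilon\ge(\tau/\xi)(\xi+\varepsilon)$. Therefore
$$\frac{\xi h(\xi)}{1+p}\le G(\xi)\le\xi h(\xi)\qquad(\xi\ge0). \tag{5.1}$$

The next lemma prevents a solution from collapsing on one arc.

**Lemma 5.** Let $\psi\in H^\sigma$ have a finite nonempty zero set. Suppose that $f=L\psi$ equals $c_Ih(\psi)\operatorname{sgn}\psi$, with $c_I>0$, on each nodal arc $I$. Let $A$ be an open arc containing no zero of $\psi$, and let $A'$ be its closed middle third. Then
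$$\int f\psi\le C\,\|\psi\|_{H^{\sigma/2}}\,\min_{A'}|\psi| ,$$
where $C$ depends only on $L$, $p$ and $|A|$.

*Proof.* Assume $\psi>0$ on $A$, and write $N=\|\psi\|_{H^{\sigma/2}}$. Applying (R) twice gives $\psi\in C^{2,1/2}_{\rm loc}(A)$. Define $Q=c_IG(|\psi|)$ on the closure of each nodal arc. Then $Q'=f\psi'$, and by (5.1),
$$0\le \frac{f\psi}{1+p}\le Q\le f\psi.$$

Fix $b,\chi\in C_c^\infty(A)$ with values in $[0,1]$, such that $b=1$ on $A'$ and $\chi=1$ near $\operatorname{supp}b$. Let $1/t$ be the maximum of $b/\psi$ on $A$, attained at $x_0$. Then $\psi\ge tb$ on $A$, with equality at $x_0$. In particular,
$$t\le\min_{A'}\psi\le CN,\qquad |\psi'(x_0)|\le Ct .$$

*Claim:* $0<f(x_0)\le CN$ and $|Hf(x_0)|\le CN$.

The function $v=\chi\psi-tb\in C^{2,1/2}(\mathbb T)$ is nonnegative and vanishes at $x_0$. Write $f=\Lambda^\sigma v+e$, where
$$e=t\Lambda^\sigma b+\Lambda^\sigma\big((1-\chi)\psi\big)+(L-\Lambda^\sigma)\psi .$$
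The kernels of $\Lambda^\sigma$ and $H\Lambda^\sigma$ are smooth away from the origin. Also $\sum_{k\ne0}|k|^{\sigma-2}|\hat\psi_k|\le CN$ by Cauchy–Schwarz. Hence $|e(x_0)|+|He(x_0)|\le CN$.

Since $\Lambda^\sigma v(x_0)\le0<f(x_0)$, it follows that
$$f(x_0)+|\Lambda^\sigma v(x_0)|=e(x_0)\le CN.$$

It remains to bound $H\Lambda^\sigma v(x_0)$. If $\sigma=1$, it equals $-v'(x_0)=0$. If $1<\sigma<2$, we use Marchaud's formula for the multipliers $(\pm ik)^\sigma$:
$$\Big(\cos\tfrac{\pi\sigma}2\,\Lambda^\sigma\mp\sin\tfrac{\pi\sigma}2\,H\Lambda^\sigma\Big)v(x)=\frac1{\Gamma(-\sigma)}\int_0^\infty\frac{v(x\mp y)-v(x)\pm yv'(x)}{y^{1+\sigma}}\,dy .$$
Since $\Gamma(-\sigma)>0$, the right side is nonnegative at $x_0$ for both signs. Thus $|H\Lambda^\sigma v(x_0)|\le|\cot\frac{\pi\sigma}2|\,|\Lambda^\sigma v(x_0)|$. This proves the claim.

By (2.3) and the claim,
$$\Lambda Q(x_0)\ge\psi'(x_0)\,Hf(x_0)\ge-CtN. \tag{5.2}$$

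Let $I$ be the nodal arc containing $A$. We have $Q\ge c_IG(tb)$ on all of $\mathbb T$, with equality at $x_0$. By convexity of $G$,
$$D:=Q-Q(x_0)-tf(x_0)\,(b-b(x_0))\ge0,\qquad D(x_0)=0 .$$
Using $J\ge\frac1{4\pi}$ and (5.2), we get
$$\frac1{4\pi}\int D\le-\Lambda D(x_0)=-\Lambda Q(x_0)+tf(x_0)\Lambda b(x_0)\le CtN .$$
Finally, $Q(x_0)\le f(x_0)\psi(x_0)\le CtN$. Hence $\int Q\le CtN$, which proves the lemma. ∎

Now let $Z=\{z_1,\dots,z_m\}$ in cyclic order, with $m\geq 2$ even. Put $I_j=(z_j,z_{j+1})$, with indices taken modulo $m$.

**Step 1: a regularized problem.** Fix $\varepsilon\in(0,1]$. We find $\psi\in H^\sigma$ and $a\in\mathbb R^m$ such that
$$L\psi=a_jh(\psi)\ \text{ on }I_j,\qquad \psi|_Z=0,\qquad\|\psi\|_\infty=1. \tag{5.3}$$

Let $\Sigma$ be the unit sphere of the hyperplane $\{d\in\mathbb R^m:\sum d_j=0\}$. Its dimension $m-2$ is even.

Take $d\in\Sigma$ and $\phi\in C(\mathbb T)$ with $\|\phi\|_\infty\le1$. There is a unique $\alpha\in\mathbb R^m$ such that $\alpha_j-\alpha_{j-1}=d_j$ for all $j$ and
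$$F=\sum_j\alpha_j\mathbf 1_{I_j}h(\phi)$$
has mean zero. The vector $\alpha$ depends continuously on $(\phi,d)$. A weighted average of its entries vanishes, so $\frac1{2\sqrt m}\le\max_j|\alpha_j|\le\sqrt m$.

Let $w$ solve $Lw=F$ with $w(z_1)=0$. Then $\|w\|_{H^\sigma}\le C$. Testing the equation against a fixed bump function in an arc where $|\alpha_j|$ is largest gives $\|w\|_\infty\ge c\,\varepsilon^p$. Thus $T(\phi,d)=w/\|w\|_\infty$ is continuous. For a suitable $C_\varepsilon$, it takes values in the compact convex set
$$K=\{\phi\in C(\mathbb T):\|\phi\|_\infty\le1,\ \|\phi\|_{H^\sigma}\le C_\varepsilon\}.$$

Let $Y(\phi)=(G(\phi(z_j)))_{j=1}^m$, and let $X(\phi,d)$ be the orthogonal projection of $Y(\phi)$ onto the tangent space $T_d\Sigma$. Consider the self-map
$$(\phi,d)\longmapsto\Big(T(\phi,d),\ \frac{d+X(\phi,d)}{|d+X(\phi,d)|}\Big)$$
of $K\times\Sigma$. It is homotopic to the identity: replace $T$ by $(1-\tau)\phi+\tau T$ and $X$ by $\tau X$, for $\tau\in[0,1]$.

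The Lefschetz theorem [GD] implies that a self-map of a compact absolute neighbourhood retract has a fixed point if it is homotopic to the identity and the Euler characteristic is nonzero. The space $K\times\Sigma$ is such a retract, with Euler characteristic $2$. So there is a fixed point $(\psi,d)$.

At this point $F$ is a positive multiple of $L\psi$. By (2.1),
$$0=\int F\psi'=\sum_j\alpha_j\big[G(\psi(z_{j+1}))-G(\psi(z_j))\big]=-\,d\cdot Y(\psi).$$
Also $X(\psi,d)=0$. So $Y(\psi)$ is orthogonal to both $d$ and $T_d\Sigma$, which means that all its entries are equal. Since $\psi(z_1)=0$, they all vanish. This gives (5.3), with $a=\alpha/\|w\|_\infty$.

**Step 2: $a_j\psi>0$ on $I_j$.** Put $f=L\psi$, and let $Q=a_jG(\psi)$ on $\overline{I_j}$. This is a primitive of $f\psi'$ that vanishes on $Z$. It is nonconstant because $\int f\psi>0$. By (R), $\psi'$ is locally Hölder continuous off $Z$.

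If $Q\le0$ somewhere off $Z$, then $Q$ has a global minimum point $x_0$ in some $I_j$. If $a_j\ne0$, then $f(x_0)\ne0$, so $\psi'(x_0)=0$. If $a_j=0$, Rolle's theorem lets us choose $x_0\in I_j$ with $\psi'(x_0)=0$. Both cases contradict Lemma 4. Hence $Q>0$ off $Z$, as required.

**Step 3: bounds independent of $\varepsilon$.** Write $N=\|\psi\|_{H^{\sigma/2}}$. Since $\int f=0$, Step 2 shows that $\psi$ is positive on some $I_j$ and negative on another. Hence
$$|\hat\psi_0|^2\min_j|I_j|\le\|\psi-\hat\psi_0\|_{L^2}^2,$$
and so $\int f\psi$ is comparable to $N^2$.

Lemma 5 now gives $|\psi|\ge cN$ on the middle third of every $I_j$. In particular $N\le C$. Moreover,
$$|a_j|\,(N+\varepsilon)^pN\le C\int f\psi\le CN^2. \tag{5.4}$$
It follows that $|f|\le CN(1+|\psi|/N)^p$.

The space $H^{\sigma/2}$ embeds in every Lebesgue space with finite exponent, so $\|f\|_{L^2}\le CN$. Since $\psi$ vanishes somewhere,
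$$1=\|\psi\|_\infty\le C\|\psi\|_{H^\sigma}\le C\|f\|_{L^2}\le CN\le C .$$
Thus $N$ is bounded above and below, and $\psi$ is bounded in $H^\sigma$. By (5.4), $|a_j|\le C$.

**Step 4: the limit.** Along a sequence $\varepsilon\to0$, the vectors $a$ converge, and the functions $\psi$ converge uniformly and weakly in $H^\sigma$. The limit satisfies
$$f=L\psi=a_j|\psi|^p\ \text{ on }I_j,\qquad\psi|_Z=0,\qquad\|\psi\|_\infty=1 .$$
The product $f\psi=a_j|\psi|^p\psi$ is continuous across $Z$, so the chain rule gives (1.3). Hence $\psi$ is a solution with bounded $f$.

By Theorem 2(a), its zeros are finitely many and simple, and $f\psi>0$ away from them. So $a_j\neq0$ and $a_j\psi\ge0$ on $I_j$. This excludes a simple zero inside $I_j$. The zero set of $\psi$ is therefore exactly $Z$. ∎

## 6. Applications

Equation (1.3) is invariant under rotations and reflections of $\mathbb T$. For $p\le1$, Theorem 2(b) therefore gives a symmetry principle:

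**(S)** If an isometry $\tau$ of $\mathbb T$ preserves the finite zero set of a solution $\psi$, then $\psi\circ\tau=\pm\psi$. The sign is determined by the fact that $\psi$ changes sign at each zero.

### Proof of Theorem 1

Take $p=\frac12$ and
$$\ell(k)=|k|\,\frac{k^2-4}{k^2-1}\quad(|k|\ge3),\qquad \ell(k)=\tfrac58|k|\quad(|k|\le2).$$
For $k\ge3$ we have $\ell(k)/k=1-3/(k^2-1)$, which increases from $5/8$ to $1$. So $L$ is admissible with $\sigma=1$.

Relative equilibria correspond bijectively to solutions of (1.3) with $\hat\psi_{\pm1}=\hat\psi_{\pm2}=0$. The correspondence is $f=L\psi$, $\Omega=2\hat\psi_0$.

**(a), (b).** These follow from Theorem 2(a) and (b). For the regularity statement, note that $\psi\in C^1$ has simple zeros. Thus $f\in C^{1/2}$, and near each $z\in Z$,
$$|f|\asymp|x-z|^{1/2},\qquad |f'|\asymp|x-z|^{-1/2}.$$
A profile in $H^1$, or in $C^\gamma$ with $\gamma>1/2$, would be bounded and would contradict these estimates.

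**(c).** A bounded $2\pi/n$-periodic relative equilibrium has an even number of zeros per period, because they are simple. Injectivity is (b).

Conversely, let $Z$ be as in the statement. Theorem 2(c) gives a solution $\psi$ with zero set $Z$. By (S), $\psi$ is $2\pi/n$-periodic. Since $n\ge3$, its modes $\pm1,\pm2$ vanish, so it defines a relative equilibrium.

**(d).** A bounded odd $2\pi/n$-periodic stationary profile has
$$Z=\big(\{0,\tfrac\pi n\}\cup E\cup(-E)\big)+\tfrac{2\pi}n\mathbb Z,\qquad E=Z\cap(0,\tfrac\pi n).$$
So $E$ is finite, and it determines $f$ up to a factor.

Conversely, any finite $E\subset(0,\pi/n)$ defines in this way a set $Z$ with $2+2|E|$ points per period. The solution $\psi$ given by (c) is odd by (S), since $0\in Z$. Hence $f$ is odd and $\Omega=2\hat\psi_0=0$.

**(e).** Let $Z$ be $\pi/n$-periodic, with three points per period and three distinct gap lengths. By (S), $\psi(x+\pi/n)=-\psi(x)$, so $\Omega=0$. No reflection preserves $Z$, which is the zero set of $f$. So $f$ is neither odd nor even about any axis.

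Next let $Z=\{0,\eta\}+\frac{2\pi}n\mathbb Z$ with $0<\eta<\pi/n$, and suppose that $\Omega=0$. Then $\int f\psi$ is comparable to $N^2$, where $N=\|\psi\|_{H^{1/2}}$. Apply Lemma 5 with $\varepsilon=0$ and $A=(\pi/n,2\pi/n)$. With constants independent of $\eta$, we get
$$cN\le\Big|\int_\eta^{2\pi/n}\psi\Big|=\Big|\int_0^\eta\psi\Big|\le C\eta^{1/2}N .$$
This is impossible for small $\eta$. ∎

### Generalized SQG and other degrees of homogeneity

Consider steady states of generalized SQG in which the scalar is $(-\Delta)^s$ of the stream function. By [AGJ], with their $\beta=-\lambda$, a stream function $r^\lambda\psi(x)$ and a scalar $r^{\lambda-2s}f(x)$ lead to the profile equation (1.3). Here $p=1-2s/\lambda$, and the symbol on frequencies $k>\lambda$ is
$$\ell_{s,\lambda}(k)=4^s\,\frac{\Gamma\big(\frac{k-\lambda}2+s\big)\,\Gamma\big(\frac{k+\lambda}2+1\big)}{\Gamma\big(\frac{k-\lambda}2\big)\,\Gamma\big(\frac{k+\lambda}2+1-s\big)} .$$

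**Corollary 6.** Let $\frac12\le s<1$, $n\in\mathbb N$ and $2s<\lambda<n$. Consider the nonzero odd $2\pi/n$-periodic profiles of this problem with $f$ bounded, modulo nonzero scalars. They correspond bijectively, through $\{\psi=0\}\cap(0,\pi/n)$, to the finite subsets of $(0,\pi/n)$. For each of them, the optimal Hölder exponent of $f$ is $1-2s/\lambda$.

*Proof.* Put $\nu=\lambda+1-s>1$. The integral formula for the digamma function gives, for real $k>\lambda$,
$$\frac d{dk}\log\ell_{s,\lambda}(k)=2\int_0^\infty e^{-k\tau}\,\frac{\cosh(\nu\tau)\sinh(s\tau)}{\sinh\tau}\,d\tau .$$
The fraction is at least $\sinh(s\tau)/\tanh\tau\ge s$, and it equals $s+O(\tau^2)$ near $0$. So this derivative is at least $2s/k\ge1/k$, and it equals $2s/k+O(k^{-3})$. By Stirling's formula, $\ell_{s,\lambda}(k)\sim k^{2s}$.

Define $\ell(k)=\ell_{s,\lambda}(|k|)$ for $|k|\ge n$, and $\ell(k)=|k|\,\ell_{s,\lambda}(n)/n$ otherwise. This symbol is admissible with $\sigma=2s$, and $0<p<1$. The proofs of Theorem 1(a), (c) and (d) now apply, with $|f|\asymp|x-z|^p$ near each zero. ∎

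### The generalized De Gregorio equation

**Corollary 7.** Consider mean-zero solutions on $\mathbb T$ of
$$\omega_t+a\,u\,\omega_x=u_x\,\omega,\qquad u=-\Lambda^{-1}\omega,\qquad a>0.$$

1. A set $Z$ equals $\{au=c\}$ for some nonzero bounded travelling wave $\omega(x-ct)$ if and only if $Z$ is nonempty, finite and of even cardinality.
2. For $a\ge1$, the set $Z$ determines $(\omega,c)$ up to a scalar factor.
3. For the De Gregorio equation ($a=1$), the only $C^1$ stationary or travelling solutions are $A\sin k(x-x_0)$.

*Proof.* Apply Theorem 2 with $L=\Lambda$, $p=1/a$ and $\psi=c/a-u$. This proves 1 and 2.

If $a=1$, then $\omega=c_I\psi$ on each nodal arc. The zeros of $\psi$ are simple, so $\omega\in C^1$ forces all the $c_I$ to be equal. Then $\psi$ is an eigenfunction of $\Lambda$, which proves 3. ∎
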